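\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}{Corollary}
\newtheorem{subclaim}{Claim}[thm]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\zf{\textsf{\textup{ZF}}}
\newcommand\sh{\textsf{\textup{SH}}}
\newcommand\ch{\textsf{\textup{CH}}}
\newcommand\A{\mathfrak A}
\renewcommand\restriction{\mathbin\upharpoonright}
\DeclareMathOperator\cf{cf}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\otp{otp}
\DeclareMathOperator\acc{acc}
\DeclareMathOperator\nacc{nacc}
\DeclareMathOperator\tr{Tr}
\DeclareMathOperator\hull{Hull}

\title{The generalized Souslin Hypothesis and greatly Mahlo cardinals}
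\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a construction of higher Souslin trees that makes no use of diamond.
It shows that, for every infinite cardinal $\lambda$, if $2^\lambda=\lambda^+$ and there are no $\lambda^{++}$-Souslin trees,
then $\lambda^{++}$ is greatly Mahlo in $L$.
In proper forcing extensions of $L$, we obtain the optimal conclusion that $\lambda^{++}$ is weakly compact in $L$.
We also prove that the Continuum Hypothesis and $\square_{\aleph_1}$ suffice for an $\aleph_2$-Souslin tree.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Trees}
Let $\kappa$ be a regular, uncountable cardinal. A tree of size $\kappa$ is \emph{$\kappa$-Souslin} if all of its chains and antichains have size less than $\kappa$.
A tree is \emph{$\chi$-complete} if each of its chains of size less than $\chi$ has an upper bound.
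We write $\sh_\kappa$ for the statement that there are no $\kappa$-Souslin trees, and $\ch_\lambda$ for the statement that $2^\lambda=\lambda^+$.
Throughout, $\lambda$ is an infinite cardinal.

The consistency of $\sh_{\aleph_1}$ requires no large cardinals. At double successors, the situation is different, and the basic consistency result is the following.

\begin{thm}[Laver and Shelah, \cite{LS}]\label{ls}
If there is a weakly compact cardinal above $\lambda$, then some $\lambda^+$-directed closed forcing notion forces $\ch_\lambda$ and $\sh_{\lambda^{++}}$.
\end{thm}

It has long been expected that the weakly compact cardinal is necessary; see \cite[\S1]{LHR}. There are three partial results in this direction.

\begin{thm}[Shelah and Stanley, \cite{SS}]\label{ss}
$\ch_\lambda$ and $\sh_{\lambda^{++}}$ imply that $\lambda^{++}$ is inaccessible in $L$.
\end{thm}

\begin{thm}[Lambie-Hanson and Rinot, \cite{LHR}]\label{lhr}
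For uncountable $\lambda$, $\ch_\lambda$ and $\sh_{\lambda^{++}}$ imply that $\lambda^{++}$ is Mahlo in $L$.
\end{thm}

\begin{thm}[Rinot, \cite{R17}]\label{rinot}
$\ch_\lambda$, $\ch_{\lambda^+}$ and $\sh_{\lambda^{++}}$ imply that $\lambda^{++}$ is weakly compact in $L$.
\end{thm}

The hypothesis $\ch_{\lambda^+}$ is also used in the related theorems of \cite{Gregory} and \cite{R19}, but it fails in the model of Theorem~\ref{ls}.
Without it, the best lower bounds known to us are a Mahlo cardinal for uncountable $\lambda$, and an inaccessible cardinal for $\lambda=\aleph_0$.

For $A\s\kappa$, let $\tr(A)$ be the set of regular, uncountable $\beta<\kappa$ such that $A\cap\beta$ is stationary in $\beta$.
Following \cite{BTW}, an inaccessible cardinal $\kappa$ is \emph{greatly Mahlo} if some proper normal filter on $\kappa$ contains all clubs and the set of regular cardinals, and is closed under $\tr$.
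Equivalently, $\kappa$ is $\kappa^+$-Mahlo. Our main result raises both bounds to this level.

\begin{thma}
For every infinite cardinal $\lambda$, if $\ch_\lambda$ holds and there are no $\lambda^+$-complete $\lambda^{++}$-Souslin trees, then $\lambda^{++}$ is greatly Mahlo in $L$.
\end{thma}

Theorem~\ref{lhr} was obtained by building a Souslin tree from $\diamondsuit(\lambda^+)$ and Baumgartner's weak form $\square^B_{\lambda^+}$ of square.
By \cite{Sh}, $\diamondsuit(\lambda^+)$ follows from $\ch_\lambda$ when $\lambda$ is uncountable, and this is why $\lambda=\aleph_0$ was left out.
The first step toward Theorem~A is to dispense with the diamond.

\begin{thmb}
For every infinite cardinal $\lambda$, $\ch_\lambda$ and $\square_{\lambda^+}$ imply that there is a $\lambda^+$-complete $\lambda^{++}$-Souslin tree.
\end{thmb}

The new case here is $\lambda=\aleph_0$, in which $\square^B_{\lambda^+}$ and $\square_{\lambda^+}$ are equivalent (see \cite[\S2]{HRY}).

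A greatly Mahlo cardinal is still weaker than a weakly compact one, and we do not prove the expected bound in general.
We do prove it for a class of models that includes all of those given by applying Theorem~\ref{ls} in $L$.

\begin{thmc}
Suppose that $V$ is a proper forcing extension of $L$. For every infinite cardinal $\lambda$, if $\ch_\lambda$ holds and there are no $\lambda^+$-complete $\lambda^{++}$-Souslin trees,
then $\lambda^{++}$ is weakly compact in $L$.
\end{thmc}

The table below compares the lower bounds for the conjunction of $\ch_\lambda$ and $\sh_{\lambda^{++}}$.

\begin{center}
\begin{tabular}{c|c|c|c}
Theorem&$\lambda$&further hypothesis&$\lambda^{++}$ in $L$\\
\hline
\ref{ss}&infinite&none&inaccessible\\
\ref{lhr}&uncountable&none&Mahlo\\
A&infinite&none&greatly Mahlo\\
\hline
\ref{rinot}&infinite&$\ch_{\lambda^+}$&weakly compact\\
C&infinite&proper extension of $L$&weakly compact
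\end{tabular}
\end{center}

Since countably closed forcing is proper, Theorem~C provides an exact converse to Theorem~\ref{ls} over $L$.

\begin{cor}
Assume $V=L$. For every infinite cardinal $\lambda$, the following are equivalent:
\begin{itemize}
\item there is a weakly compact cardinal above $\lambda$;
\item some $\lambda^+$-directed closed forcing notion forces $\ch_\lambda$ and $\sh_{\lambda^{++}}$;
\item some proper forcing notion preserves $\lambda$ and forces $\ch_\lambda$ and $\sh_{\lambda^{++}}$.
\end{itemize}
\end{cor}

Raghavan and Todorcevic \cite{RT} showed that a $\mu^+$-Souslin tree yields $\mu^+\nrightarrow(\mu^+,\nu+2)^2$, where $\nu$ is the least cardinal with $\mu^\nu>\mu$.
Hence Theorem~A also strengthens \cite[Corollary~2]{LHR}.

\begin{cor}
For every infinite cardinal $\lambda$, $\ch_\lambda$ and $\lambda^{++}\rightarrow(\lambda^{++},\lambda^++2)^2$ imply that $\lambda^{++}$ is greatly Mahlo in $L$.
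\end{cor}

\subsection{The constructions}
All three theorems rest on one construction, presented in Section~\ref{secsystems}.
We build $\lambda$ many trees at once, and show that they cannot all have large antichains.
This strategy comes from the super-Souslin trees of Shelah and Stanley \cite{SS}, which are also the trees built in \cite{LHR}.
Our trees, however, are defined explicitly by recursion along a coherent sequence of clubs.
In each gap of a club, a branch may either follow a default or copy one of $\lambda$ many earlier nodes.
The different trees make independent choices, so any finitely many choices are made simultaneously in one of them.
The bookkeeping uses Todorcevic's walks on ordinals, and is modeled on his full lower trace and his function $\bar\rho$ \cite{Tod}.
Independent families were used to make simultaneous guesses in \cite{R19}.

Theorems B and C are derived in Section~\ref{secapps}.
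For Theorem~A, the point is that the construction does not need a full square sequence.
It can be run along all branches of a tree of ordinals at once, and then large antichains singularize the supremum of each branch in a suitable inner model.
This produces a partial square with a larger domain, to which the construction can be applied again.
Each round climbs one step in the Mahlo hierarchy of $L$.
The partial squares are supplied in Section~\ref{secsquare}, and the proof is completed in Section~\ref{secmain}.
The connection between greatly Mahlo cardinals and partial squares is due to Krueger and Schimmerling \cite{KS},
who showed that the failure of partial squares at the critical cofinality is equiconsistent with a greatly Mahlo cardinal.

\subsection{Notations and conventions}
From now on, $\mu:=\lambda^+$ and $\kappa:=\lambda^{++}$. We put $E^\kappa_\chi:=\{\alpha<\kappa\mid\cf(\alpha)=\chi\}$ and $E:=E^\kappa_\mu$.
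For each nonzero $\gamma<\kappa$, fix a surjection $e_\gamma:\mu\rightarrow\gamma$.

For a set of ordinals $c$, let $\acc(c):=\{\gamma\in c\mid\sup(c\cap\gamma)=\gamma>0\}$ and $\nacc(c):=c\setminus\acc(c)$. We set $\sup(\emptyset)=0$.
A set $c\s\alpha$ is \emph{closed in $\alpha$} if it contains every nonzero $\delta<\alpha$ with $\sup(c\cap\delta)=\delta$.
Given $g:\gamma\rightarrow2$ and $h:\alpha\rightarrow2$ with $\gamma\le\alpha$, we write $g*h$ for $g\cup(h\restriction[\gamma,\alpha))$.

A \emph{partial square} is a sequence $\langle C_\beta\mid\beta\in B\rangle$, with $B\s\acc(\kappa)$, such that each $C_\beta$ is a club in $\beta$ of order type at most $\mu$,
and each $\delta\in\acc(C_\beta)$ satisfies $\delta\in B$ and $C_\delta=C_\beta\cap\delta$.
Thus $\square_\mu$ says that there is a partial square with $B=\acc(\kappa)$.

\section{Labelled systems}\label{secsystems}

\begin{defn}\label{defsystem}
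A \emph{system} consists of a relation $\prec$ on $\kappa$ and a sequence $\langle c_\alpha\mid\alpha<\kappa\rangle$ such that, for all $\alpha<\kappa$:
\begin{enumerate}
\item\label{sys1} the set $\alpha_\downarrow:=\{\gamma\mid\gamma\prec\alpha\}$ is a subset of $\alpha$ that is closed in $\alpha$, and $\gamma_\downarrow=\alpha_\downarrow\cap\gamma$ for all $\gamma\prec\alpha$;
\item $c_\alpha\s\alpha_\downarrow$ is closed in $\alpha$, and $c_\alpha\setminus\gamma\neq\emptyset$ for all $\gamma\prec\alpha$;
\item $c_\delta=c_\alpha\cap\delta$ for all $\delta\in\acc(c_\alpha)$.
\end{enumerate}
The system is \emph{short} if $\otp(c_\alpha)\le\mu$ for all $\alpha<\kappa$.
A \emph{gap} is a pair $(\gamma,\alpha)$ with $\gamma\in\nacc(c_\alpha)$. When the gap is clear from the context, we write $\gamma^-:=\sup(c_\alpha\cap\gamma)$.
\end{defn}

Note that $\gamma^-=\max(c_\alpha\cap\gamma)$ unless $\gamma=\min(c_\alpha)$, in which case $\gamma^-=0$.
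On a first reading, one may take $\prec$ to be the usual ordering of $\kappa$.

\begin{defn}
A \emph{labelling} of a system assigns to each gap $(\gamma,\alpha)$:
\begin{itemize}
\item a \emph{label} $\ell(\gamma,\alpha)$, taken from some fixed set $\Lambda$ of size $\mu$;
\item a set of \emph{options} $O(\gamma,\alpha)\s(\gamma+1)\times\mu$, of size at most $\lambda$.
\end{itemize}
We require that, for all $\delta\in\acc(c_\alpha)$ and $\gamma\in\nacc(c_\delta)$, the gaps $(\gamma,\delta)$ and $(\gamma,\alpha)$ have the same label and the same options.
\end{defn}

Next, we collect the finitely many labels that matter when two ordinals are compared.

\begin{defn}\label{defP}
Given a labelled system, we define finite sets $P(\beta,\alpha)\s\Lambda$ for $\beta\preceq\alpha$, and finite sets $Q(\gamma,\alpha)\s\Lambda$ for gaps $(\gamma,\alpha)$.
The recursion is on $\alpha$. For a fixed $\alpha$, we first treat the elements of $c_\alpha$ in increasing order, and then the other elements of $\alpha_\downarrow$.

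$\br$ If $\gamma=\alpha$ or $\gamma\in\acc(c_\alpha)$, let $P(\gamma,\alpha):=\emptyset$.

$\br$ If $\gamma\in\nacc(c_\alpha)$, let $P(\gamma,\alpha):=Q(\gamma,\alpha)\cup\{\ell(\gamma,\alpha)\}$, where
$$Q(\gamma,\alpha):=\begin{cases}\emptyset&\text{if }\gamma=\min(c_\alpha);\\ P(\gamma^-,\gamma)\cup P(\gamma^-,\alpha)&\text{otherwise.}\end{cases}$$

$\br$ If $\beta\in\alpha_\downarrow\setminus c_\alpha$, let $P(\beta,\alpha):=P(\beta,\gamma)\cup P(\gamma,\alpha)$, where $\gamma:=\min(c_\alpha\setminus\beta)$.
\end{defn}

The set $Q(\gamma,\alpha)$ depends only on the labels of gaps $(\gamma',\alpha')$ with $\alpha'<\alpha$, or with $\alpha'=\alpha$ and $\gamma'<\gamma$.
So, when a labelling is defined by recursion, $Q(\gamma,\alpha)$ is available before $\ell(\gamma,\alpha)$ is chosen.

\begin{defn}\label{defcapture}
In a labelled system, $\alpha$ \emph{captures} a triple $(w,\theta,\xi)$ if there are $w\preceq\delta\preceq\gamma\prec\nu\preceq\alpha$ such that:
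\begin{enumerate}
\item $(\gamma,\nu)$ is a gap, and $\gamma^-\le w$;
\item $(\theta,\xi)\in O(\gamma,\nu)$;
\item\label{cap3} $\ell(\gamma,\nu)\notin P(w,\delta)\cup P(\delta,\gamma)\cup Q(\gamma,\nu)\cup P(\nu,\alpha)$.
\end{enumerate}
\end{defn}

The following theorem is the only place in which trees are built.

\begin{thm}\label{core}
Suppose that $\ch_\lambda$ holds and that there are no $\mu$-complete $\kappa$-Souslin trees.
Then, for every labelled system, there is a sequence $\langle(\theta_w,\xi_w,f(w))\mid w\in E\rangle$ such that:
\begin{enumerate}
\item for all $w\in E$, we have $w<\theta_w<\kappa$, $\xi_w<\mu$ and $f(w)\in w\times\mu$;
\item for all $w,\alpha\in E$ with $f(w)=f(\alpha)$, $\alpha$ does not capture $(w,\theta_w,\xi_w)$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $|\Lambda|\le2^\lambda$, the Hewitt--Marczewski--Pondiczery theorem (see \cite{EK}) provides functions $r_i:\Lambda\rightarrow\lambda$, for $i<\lambda$,
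such that every finite partial function from $\Lambda$ to $\lambda$ is contained in some $r_i$.
For each nonempty $O\s\kappa\times\mu$ of size at most $\lambda$, fix a surjection $\pi_O:\lambda\setminus\{0\}\rightarrow O$.

By recursion on $\alpha<\kappa$, we shall define functions $b^\alpha_i:\alpha\rightarrow2$ for all $i<\lambda$.
Call $g:\alpha\rightarrow2$ \emph{$i$-admissible} if, for every $\delta\in E\cap(\alpha+1)$, the functions $g$ and $b^\delta_i$ agree on a nonempty final segment of $\delta$.
Let $T_i(\alpha)$ be the set of $i$-admissible functions with domain $\alpha$. We shall ensure that $b^\alpha_i\in T_i(\alpha)$.

The $i$-admissible functions are closed under initial segments and under $*$.
By induction, $|T_i(\alpha)|\le\mu$. Indeed, an element of $T_i(\alpha)$ is determined by a single proper initial segment if $\alpha\in E$,
and by at most $\lambda$ many if $\alpha\in\acc(\kappa)\setminus E$, while $\mu^\lambda=\mu$.
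At the end of stage $\alpha$, we may therefore fix an enumeration $\langle t^\alpha_\xi\mid\xi<\mu\rangle$ of $\prod_{i<\lambda}T_i(\alpha)$, possibly with repetitions.

Suppose that we have reached stage $\alpha$, and let $i<\lambda$.
First choose $d_i:\alpha\rightarrow2$ whose proper initial segments are all $i$-admissible.
This is trivial unless $\alpha$ is a nonzero limit ordinal. In that case, take a club in $\alpha$ of order type $\cf(\alpha)$ that contains $0$,
and let $d_i$ agree with $b_i^{\eta'}$ on $[\eta,\eta')$ whenever $\eta<\eta'$ are consecutive points of it. This works because no accumulation point of that club is in $E$.

For each $\gamma\in\nacc(c_\alpha)$, put $n:=r_i(\ell(\gamma,\alpha))$ and $O:=O(\gamma,\alpha)$, and define $g_i^\gamma\in T_i(\gamma)$ by
$$g_i^\gamma:=\begin{cases}
b_i^\gamma&\text{if }n=0\text{ or }O=\emptyset;\\
t^\theta_\xi(i)*b_i^\gamma&\text{otherwise, where }(\theta,\xi):=\pi_O(n).
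\end{cases}$$
The intervals $[\gamma^-,\gamma)$, for $\gamma\in\nacc(c_\alpha)$, partition $\sup(c_\alpha)$.
Let $b_i^\alpha$ agree with $g_i^\gamma$ on each such interval, and with $d_i$ on $[\sup(c_\alpha),\alpha)$.

By the coherence of the system and of the labelling, we have
\begin{equation}\label{coh}
b_i^\delta\s b_i^\alpha\quad\text{for all }\delta\in\acc(c_\alpha).
\end{equation}
To see that $b_i^\alpha$ is $i$-admissible, let $\delta\in E\cap\alpha$. If $\delta\in\acc(c_\alpha)$, use \eqref{coh}.
Otherwise, either $\delta>\sup(c_\alpha)$, or $\gamma^-<\delta\le\gamma$ for some $\gamma\in\nacc(c_\alpha)$.
Then $b^\alpha_i$ agrees with $d_i$ or with $g_i^\gamma$ on a final segment of $\delta$, which suffices. This completes the recursion.

\begin{subclaim}\label{agree} Let $i<\lambda$.
\begin{enumerate}
\item If $(\gamma,\alpha)$ is a gap and $r_i$ vanishes on $Q(\gamma,\alpha)$, then $b_i^\alpha\restriction\gamma^-=b_i^\gamma\restriction\gamma^-$.
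\item If $\beta\preceq\alpha$ and $r_i$ vanishes on $P(\beta,\alpha)$, then $b_i^\beta\s b_i^\alpha$.
\end{enumerate}
\end{subclaim}
\begin{proof}
We follow the recursion of Definition~\ref{defP}. Clause~(1) is trivial if $\gamma=\min(c_\alpha)$. Otherwise, both sides equal $b_i^{\gamma^-}$, by the induction hypothesis.
For Clause~(2), the case $\beta=\alpha$ is trivial, and the case $\beta\in\acc(c_\alpha)$ is \eqref{coh}.
If $\beta\in\nacc(c_\alpha)$, then $b_i^\alpha$ and $b_i^\beta$ agree below $\beta^-$ by Clause~(1), and on $[\beta^-,\beta)$ because $r_i(\ell(\beta,\alpha))=0$.
If $\beta\notin c_\alpha$, then $b_i^\beta\s b_i^\gamma\s b_i^\alpha$ for $\gamma:=\min(c_\alpha\setminus\beta)$.
\end{proof}

For each $i<\lambda$, the set $T_i:=\bigcup_{\alpha<\kappa}T_i(\alpha)$, ordered by inclusion, is a $\mu$-complete tree of size $\kappa$.
Every node has two immediate successors, so a chain of size $\kappa$ would yield an antichain of size $\kappa$.
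As $T_i$ is not Souslin, we may thus fix an antichain $A_i\s T_i$ of size $\kappa$.

Let $w\in E$. For each $i<\lambda$, choose $s_w(i)\in A_i$ with $\dom(s_w(i))>w$. Put
$$\theta_w:=\sup_{i<\lambda}\dom(s_w(i))\qquad\text{and}\qquad u_w(i):=b_i^w*(s_w(i)*b_i^{\theta_w}),$$
and choose $\xi_w<\mu$ with $u_w=t^{\theta_w}_{\xi_w}$.
Since $\cf(w)>\lambda$, there is $\eta<w$ such that $s_w(i)$ and $b_i^w$ agree on $[\eta,w)$ for all $i<\lambda$.
Let $f(w):=(\eta,\zeta)$, where $t^\eta_\zeta=\langle s_w(i)\restriction\eta\mid i<\lambda\rangle$.

Suppose that $f(w)=f(\alpha)=(\eta,\zeta)$ and that $\delta,\gamma,\nu$ witness that $\alpha$ captures $(w,\theta_w,\xi_w)$.
Choose $i<\lambda$ such that $r_i$ vanishes on the union displayed in Definition~\ref{defcapture}\eqref{cap3}, while
$\pi_{O(\gamma,\nu)}(r_i(\ell(\gamma,\nu)))=(\theta_w,\xi_w)$.
By Claim~\ref{agree},
$$b_i^w\s b_i^\delta\s b_i^\gamma,\qquad b_i^\gamma\restriction\gamma^-=b_i^\nu\restriction\gamma^-,\qquad b_i^\nu\s b_i^\alpha.$$
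As $\gamma^-\le w$ and $b_i^w\s u_w(i)$, it follows that $b_i^\nu$ agrees with $u_w(i)$ below $\gamma^-$.
By construction, it also agrees with $u_w(i)$ on $[\gamma^-,\theta_w)$. Hence $u_w(i)\s b_i^\alpha$.

Now $s_w(i)$ and $s_\alpha(i)$ agree below $\eta$. Since $\dom(s_w(i))\le\theta_w\le\gamma<\alpha$, both agree with $b_i^\alpha$ on $[\eta,\dom(s_w(i)))$.
So $s_w(i)$ is a proper initial segment of $s_\alpha(i)$, although both belong to the antichain $A_i$. This is a contradiction.
\end{proof}

\section{Applications}\label{secapps}
\subsection{Stationary coding sets}
Our first application uses a stationary family of countable sets on which the supremum function is injective.

\begin{thm}\label{coding}
Suppose that $\ch_\lambda$ holds, and that $S\s E^\kappa_\omega$, $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ and $\langle x_\nu\mid\nu\in S\rangle$ satisfy the following:
\begin{enumerate}
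\item\label{cod1} each $C_\alpha$ is a club in $\alpha$, and each $\delta\in\acc(C_\alpha)$ satisfies $\delta\notin S$ and $C_\delta=C_\alpha\cap\delta$;
\item\label{cod2} each $x_\nu$ is a countable cofinal subset of $\nu$, and $\{x_\nu\mid\nu\in S\}$ is stationary in $[\kappa]^{\aleph_0}$.
\end{enumerate}
Then there is a $\mu$-complete $\kappa$-Souslin tree.
\end{thm}
\begin{proof}
Let $\prec$ be the usual ordering of $\kappa$. Put $c_0:=\emptyset$ and $c_{\alpha+1}:=\{\alpha\}$.
For $\alpha\in\acc(\kappa)\setminus S$, put $c_\alpha:=C_\alpha$. For $\nu\in S$, let $c_\nu$ be a cofinal subset of $\nu$ of order type $\omega$. This is a system.

We define a labelling with $\Lambda:=\mu$, by recursion.
A gap $(\gamma,\nu)$ with $\nu\notin S$ has label $0$ and no options. If $\nu\in S$, let
$$O(\gamma,\nu):=(x_\nu\cap(\gamma+1))\times(x_\nu\cap\mu),$$
and let $\ell(\gamma,\nu)$ be the least ordinal above all elements of the countable set
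$$Q(\gamma,\nu)\cup\bigcup\{P(w,\gamma)\mid w\in x_\nu\cap\gamma\}.$$
The coherence requirement holds, because $\delta\in\acc(c_\alpha)$ implies that $\delta,\alpha\notin S$.
For $\nu\in S$, the labels strictly increase along $c_\nu$, since each belongs to the set $Q$ of the next gap.

Suppose that there is no $\mu$-complete $\kappa$-Souslin tree, and apply Theorem~\ref{core}.
By Fodor's lemma, $f$ is constant on a stationary set.
From this set, choose a sequence $\vec w=\langle w_\eta\mid\eta<\kappa\rangle$ such that $\theta_{w_\eta}<w_{\eta'}$ whenever $\eta<\eta'$.
By \eqref{cod2}, there are $\nu\in S$ and a countable elementary submodel $M$ of $H_{\kappa^+}$ that contains $\vec w$ and the map $w\mapsto(\theta_w,\xi_w)$, with $M\cap\kappa=x_\nu$.
Let $\alpha>\nu$ be a term of $\vec w$.

As $P(\nu,\alpha)$ is finite, there is $\eta\in x_\nu$ such that $\ell(\gamma,\nu)\notin P(\nu,\alpha)$ for all $\gamma\in c_\nu\setminus\eta$.
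We have $w_{\eta+\omega}\in x_\nu$, so $c_\nu\cap w_{\eta+\omega}$ is finite.
Hence there is $n<\omega$ such that, for $w:=w_{\eta+n}$, the interval $[w,\theta_w]$ is disjoint from $c_\nu$.
Put $\gamma:=\min(c_\nu\setminus w)$. Then $\gamma^-\le w<\theta_w<\gamma$, and $w,\theta_w,\xi_w\in x_\nu$.
So $\delta:=\gamma$, $\gamma$ and $\nu$ witness that $\alpha$ captures $(w,\theta_w,\xi_w)$. This is a contradiction.
\end{proof}

\begin{fact}[Jensen, \cite{Jensen}; see {\cite[Chapter~VII]{Devlin}}]\label{jensen}
Assume $V=L$, and let $\chi>\aleph_1$ be a regular cardinal that is not weakly compact.
Then there are a stationary set $S\s E^\chi_\omega$ and a sequence $\langle C_\alpha\mid\alpha\in\acc(\chi)\rangle$ as in Clause~\eqref{cod1} of Theorem~\ref{coding}.
Moreover, $\diamondsuit(S)$ holds.
\end{fact}

\begin{proof}[Proof of Theorem~C]
Suppose that $\kappa$ is not weakly compact in $L$. Work in $L$, and apply Fact~\ref{jensen} with $\chi:=\kappa$.
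By $\diamondsuit(S)$, there are functions $F_\nu:[\nu]^{<\omega}\rightarrow\nu$, for $\nu\in S$, such that every $F:[\kappa]^{<\omega}\rightarrow\kappa$ extends some $F_\nu$.
Let $x_\nu$ be a countable cofinal subset of $\nu$ that is closed under $F_\nu$. Then $\{x_\nu\mid\nu\in S\}$ is stationary in $[\kappa]^{\aleph_0}$.
Proper forcing preserves the stationarity of this set, so Theorem~\ref{coding} applies in $V$.
\end{proof}

\subsection{Short systems}
Given a system and an ordinal $\beta\le\kappa$, a \emph{branch to $\beta$} is a cofinal set $D\s\beta$ such that $\delta_\downarrow=D\cap\delta$ for all $\delta\in D$.
Such a set is closed in $\beta$.

\begin{thm}\label{short}
Suppose that $\ch_\lambda$ holds and that there are no $\mu$-complete $\kappa$-Souslin trees.
For every short system, there are a set $Z\s\kappa$ and a club $G\s\kappa$ with the following property.
If $\beta\in G\cup\{\kappa\}$, and $W$ is an inner model of $\zfc$ that contains $Z\cap\beta$ and a branch to $\beta$, then $\beta$ is singular in $W$.

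In particular, no short system has a branch to $\kappa$.
\end{thm}
\begin{proof}
A \emph{step from $\alpha$ to $\gamma$} is a pair $(\gamma,\alpha)$ with $\gamma\in c_\alpha$.
We shall give each step a \emph{weight} $j(\gamma,\alpha)<\mu$.
For $j<\mu$, let $N_j(\alpha)$ consist of $\alpha$ and all ordinals that can be reached from $\alpha$ by finitely many steps, each of weight at most $j$.
The weights are defined by recursion, together with a labelling for which $\Lambda:=\mu\times\mu$. We call the first coordinate of a label its \emph{rank}.

$\br$ If $\gamma\in\acc(c_\alpha)$, let $j(\gamma,\alpha):=\otp(c_\alpha\cap\gamma)$.

$\br$ If $\gamma\in\nacc(c_\alpha)$, let $j=j(\gamma,\alpha)$ be the least ordinal that is at least $\otp(c_\alpha\cap\gamma)$ and is greater than the rank of each element of $Q(\gamma,\alpha)$. Put
\begin{align*}
\ell(\gamma,\alpha)&:=(j,\otp(N_j(\gamma))),\\
O(\gamma,\alpha)&:=\{(e_\delta(\zeta),\xi)\mid\delta\in N_j(\gamma)\setminus\{0\},\ \zeta,\xi\le j\}.
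\end{align*}

The weights are below $\mu$ because the system is short.
From any ordinal there are at most $\lambda$ many steps of weight at most $j$, so $|N_j(\alpha)|\le\lambda$. Thus the labels and options are legitimate.
If $\delta\in\acc(c_\alpha)$, then induction on $\gamma\in c_\delta$ shows that all of these objects are the same for $(\gamma,\delta)$ as for $(\gamma,\alpha)$. So we do have a labelling.
Note also that
\begin{equation}\label{position}
\gamma'\in N_j(\gamma)\setminus\{\gamma\}\quad\text{implies}\quad\otp(N_j(\gamma'))<\otp(N_j(\gamma)),
\end{equation}
since in this case $N_j(\gamma')\s N_j(\gamma)\cap\gamma$.

Apply Theorem~\ref{core} to this labelled system.
If $\delta\in E^\kappa_\omega$, then $\otp(c_\delta)<\mu$, as $c_\delta$ is closed in $\delta$.
So, whenever $w\in E$, $\delta\in E^\kappa_\omega$, $w\prec\delta$ and $\theta_w<\delta$, we may let $g(w,\delta)$ be the least $\varepsilon<\mu$ such that:
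\begin{itemize}
\item $\otp(c_\delta)\le\varepsilon$;
\item $\xi_w\le\varepsilon$, and $\theta_w=e_\delta(\zeta)$ for some $\zeta\le\varepsilon$;
\item every element of $P(w,\delta)$ has rank at most $\varepsilon$.
\end{itemize}
Using G\"odel pairing, let $Z\s\kappa$ code $f$, $g$ and the map $w\mapsto\theta_w$.
Let $G$ be the club of ordinals above $\mu$ that are closed under the pairing function and under $w\mapsto\theta_w$.

Let $\beta$ and $W$ be as in the statement, let $D\in W$ be a branch to $\beta$, and suppose that $\beta$ is regular in $W$.
The restrictions to $\beta$ of the three coded functions belong to $W$.

\begin{subclaim}
There are $\varepsilon<\mu$, $\alpha\in E$, $\delta\in\alpha_\downarrow\setminus N_\varepsilon(\alpha)$, and an increasing sequence $\langle w_n\mid n<\omega\rangle$ of elements of $E\cap\delta_\downarrow$ that converges to $\delta$,
such that, for all $n<\omega$, we have $f(w_n)=f(\alpha)$, $\theta_{w_n}<\delta$ and $g(w_n,\delta)\le\varepsilon$.
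\end{subclaim}
\begin{proof}
Work in $W$, where $\mu<\beta$ are both regular and $D$ is a club in $\beta$.
The points of $D$ of cofinality $\mu$ form a stationary set. They belong to $E$, since $\mu$ is regular in $V$.
By Fodor's lemma, $f$ is constant on a stationary set $S$ of such points.

Unboundedly many $\delta<\beta$ are the limit of an increasing sequence $\langle w_n\mid n<\omega\rangle$ from $S$ with $\theta_{w_n}<\delta$ for all $n$. Each such $\delta$ is in $D$.
Choose one sequence for each of them, and put $\varepsilon_\delta:=\sup_{n<\omega}g(w_n,\delta)<\mu$.
There is $\varepsilon<\mu$ such that $\varepsilon_\delta=\varepsilon$ for unboundedly many $\delta<\beta$.
Pick $\alpha\in S$ above the first $\mu$ many of these.

Back in $V$, the set $N_\varepsilon(\alpha)$ has size at most $\lambda$, so it omits one of them.
\end{proof}

Fix objects as in the claim. Consider the walk $\alpha=\alpha_0\succ\alpha_1\succ\dots\succ\alpha_m=\delta$, where $\alpha_{k+1}:=\min(c_{\alpha_k}\setminus\delta)$.
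Let $j$ be the largest weight of a step $(\alpha_{k+1},\alpha_k)$ of this walk, and let $k$ be the least index at which it is attained.
Put $\nu:=\alpha_k$ and $\gamma:=\alpha_{k+1}$. Since $\delta\notin N_\varepsilon(\alpha)$, we have $j>\varepsilon$. Also, $\delta\in N_j(\gamma)$.

If $\gamma\in\acc(c_\nu)$, then $\gamma=\delta$ and $j=\otp(c_\delta)\le\varepsilon$, which is false. So $(\gamma,\nu)$ is a gap.
The set $c_\nu\cap\gamma$ is contained in $\delta$ and is either empty or has a maximum, so $\gamma^-<\delta$.
Fix $n<\omega$ with $w:=w_n\ge\gamma^-$.
As $\delta\in N_j(\gamma)$ and $g(w,\delta)<j$, we have $(\theta_w,\xi_w)\in O(\gamma,\nu)$.

It remains to check Clause~\eqref{cap3} of Definition~\ref{defcapture}. By Definition~\ref{defP},
$$P(\nu,\alpha)=\bigcup_{l<k}P(\alpha_{l+1},\alpha_l)\qquad\text{and}\qquad P(\delta,\gamma)=\bigcup_{k<l<m}P(\alpha_{l+1},\alpha_l).$$
For any step $(\gamma',\alpha')$, every element of $P(\gamma',\alpha')$ has rank at most $j(\gamma',\alpha')$, and only $\ell(\gamma',\alpha')$ can attain this rank.
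By the minimality of $k$, all elements of $P(\nu,\alpha)$ therefore have rank less than $j$. The same is true of $Q(\gamma,\nu)$ and of $P(w,\delta)$.
Finally, an element of $P(\delta,\gamma)$ of rank $j$ has the form $(j,\otp(N_j(\alpha_{l+1})))$ for some $l>k$.
As $\alpha_{l+1}\in N_j(\gamma)\setminus\{\gamma\}$, it differs from $\ell(\gamma,\nu)$, by \eqref{position}.

Thus $\alpha$ captures $(w,\theta_w,\xi_w)$, although $f(w)=f(\alpha)$. This is a contradiction.
For the last assertion of the theorem, take $\beta:=\kappa$ and $W:=V$.
\end{proof}

The next lemma is our source of short systems.

\begin{lemma}\label{makeshort}
Suppose that $\prec$ satisfies Clause~\eqref{sys1} of Definition~\ref{defsystem}, and that $\langle C_\beta\mid\beta\in B\rangle$ is a partial square
such that $B$ contains every nonzero $\alpha<\kappa$ with $\sup(\alpha_\downarrow)=\alpha$. Then $\prec$ is the relation of a short system.
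\end{lemma}
\begin{proof}
If $\alpha_\downarrow$ is empty, let $c_\alpha:=\emptyset$, and if it has a maximum, let $c_\alpha:=\{\max(\alpha_\downarrow)\}$.
Otherwise, $\alpha_\downarrow$ is a club in $\alpha$, so $\alpha\in B$, and we let
$$c_\alpha:=\{\sup(\alpha_\downarrow\cap\gamma)\mid\gamma\in C_\alpha,\ \gamma>\min(\alpha_\downarrow)\}.$$
This is a cofinal subset of $\alpha_\downarrow$ of order type at most $\mu$.
Suppose that $0<\delta<\alpha$ and $\sup(c_\alpha\cap\delta)=\delta$. Then $\delta\in\acc(\alpha_\downarrow)$.
If $x<x'$ are in $c_\alpha$, then $C_\alpha$ meets $[x,x']$, so $\delta\in\acc(C_\alpha)$ as well.
Hence $\delta\in c_\alpha$. Since $\delta_\downarrow=\alpha_\downarrow\cap\delta$ and $C_\delta=C_\alpha\cap\delta$, we also get $c_\delta=c_\alpha\cap\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By $\square_\mu$ and Lemma~\ref{makeshort}, the usual ordering of $\kappa$ is the relation of a short system. The set $\kappa$ is a branch to $\kappa$. Now apply Theorem~\ref{short}.
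\end{proof}

\section{Square}\label{secsquare}
The goal of this section is the following relativized form of Jensen's square theorem.

\begin{lemma}\label{relsquare}
For every $Z\s\kappa$, there is a partial square whose domain contains every limit ordinal $\beta\in(\mu,\kappa)$ that is singular in $L[Z\cap\beta]$.
\end{lemma}

We claim no originality for this lemma. It is what the proof of square in \cite{Jensen} gives when it is carried out relative to $Z$.
Since we need this exact form, we include a proof. It follows Silver's method of machines (see \cite[Chapter~IX]{Devlin}) and its reworking by Friedman and Koepke \cite{FK}.

\subsection{Names}
Enumerate the formulas of the language with $\in$ and one unary predicate, each with a list of variables that includes its free ones, as $\langle\varphi_n(v_0,\dots,v_{k_n})\mid n<\omega\rangle$.
We regard $\forall$ as an abbreviation. Arrange that $\varphi_0(v_0)$ is $v_0=v_0$, and that, whenever $\exists y\,\psi(y,z_1,\dots,z_k)$ is a subformula of $\varphi_n$,
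a copy of $\psi(v_0,\dots,v_k)$ occurs as $\varphi_m$ for some $m<n$.

A \emph{name of level $\delta$} is a triple $t=(\delta,n,\vec x)$, where $\vec x$ is a $k_n$-tuple of names of levels less than $\delta$.
The names are well-ordered lexicographically, by recursion on levels. The first name of level $\delta$ is $[\delta]:=(\delta,0,\emptyset)$.

Let $Y$ be a set of ordinals, and let $M^Y_\delta:=(L_\delta[Y],\in,Y\cap\delta)$. The \emph{value} of $t=(\delta,n,\vec x)$ is
$$|t|^Y:=\{y\in L_\delta[Y]\mid M^Y_\delta\models\varphi_n(y,|x_1|^Y,\dots,|x_{k_n}|^Y)\}.$$
The elements of $L_\delta[Y]$ are exactly the values of the names of level less than $\delta$.
We write $o_\delta$ for the name of level $\delta$ given by a fixed formula that says ``$v_0$ is an ordinal,'' so that $|o_\delta|^Y=\delta$.

Let $\A^Y$ be the algebra on the class of names with the following countably many partial operations, where $t=(\delta,n,\vec x)$:
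\begin{enumerate}
\item[(i)] $t\mapsto[\delta]$, and $t\mapsto x_m$ for each $m$;
\item[(ii)] $([\delta],\vec x)\mapsto(\delta,n,\vec x)$, for each $n$;
\item[(iii)] $t\mapsto$ the first name $y$ of level less than $\delta$ with $|y|^Y\in|t|^Y$, if there is one;
\item[(iv)] $t\mapsto[\gamma]$, where $\gamma\le\delta$ is the least ordinal not in $|t|^Y$.
\end{enumerate}
The operations (i), (iii) and (iv) never increase their argument.
For a name $s$, let $\A^Y_s$ be the restriction of $\A^Y$ to the names below $s$. In it, an operation is undefined whenever its value is not below $s$.

\begin{lemma}[Condensation]\label{condensation}
Let $X$ be a subalgebra of $\A^Y_s$, and let $\Delta$ be the set of levels of its elements.
Let $\pi$ be the transitive collapse of $\Delta$, extended to $X$ by $\pi(\delta,n,\vec x):=(\pi(\delta),n,\pi(\vec x))$. Put $\bar Y:=\pi[Y\cap\Delta]$.
Then $\pi$ is an order-preserving isomorphism from $X$ onto $\A^{\bar Y}_{\bar s}$, for some $\bar s\le s$.
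\end{lemma}
\begin{proof}
Clearly, $\pi$ preserves the order. Let $t\in X$. By induction, every name $u<\pi(t)$ is in $\pi[X]$:
its level and its parameters have preimages, and the name built from these is below $t$, hence is in $X$ by (ii).
So $\pi[X]$ is the set of all names below some $\bar s\le s$, and $\pi$ respects (i) and (ii).

We omit the superscripts on values, using $Y$ for elements of $X$ and $\bar Y$ for their images.
For $\delta\in\Delta$, let $X_\delta$ be the substructure of $M^Y_\delta$ that consists of the values of those $x\in X$ whose level is less than $\delta$.
If $(\delta,n,\vec x)\in X$, then $X$ contains every name $(\delta,m,\vec z)$ with $m<n$ and $\vec z$ from $X$.
By (iii) and the Tarski--Vaught argument, $\varphi_n$ is then absolute between $X_\delta$ and $M^Y_\delta$.
In particular, if $\delta$ is not the maximum of $\Delta$, then $X_\delta$ is an elementary substructure of $M^Y_\delta$.

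We prove the following by induction on $\delta\in\Delta$:
\begin{enumerate}
\item[(a)] the map $|x|\mapsto|\pi(x)|$ is a well-defined isomorphism from $X_\delta$ onto $M^{\bar Y}_{\pi(\delta)}$;
\item[(b)] if $t\in X$ has level $\delta$ and $y\in X$ has a smaller level, then $|y|\in|t|$ iff $|\pi(y)|\in|\pi(t)|$;
\item[(c)] $\pi$ respects (iii) and (iv) at all $t\in X$ of level $\delta$.
\end{enumerate}
Clause~(b) follows from (a) and the absoluteness just noted.
Clause~(c) follows from (b), since every name of level less than $\pi(\delta)$ is in $\pi[X]$. For (iv), apply (b) to the names $y=o_\gamma$ with $\gamma\in\Delta\cap\delta$.

For (a), take $x,y\in X$ whose larger level $\delta'$ is less than $\delta$.
Then $|x|$ and $|y|$ are subsets of $L_{\delta'}[Y]$ that are definable over $M^Y_{\delta'}$ from parameters in the elementary substructure $X_{\delta'}$.
By (a) at $\delta'$, the corresponding definitions over $M^{\bar Y}_{\pi(\delta')}$ give $|\pi(x)|$ and $|\pi(y)|$.
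The statements ``$|x|=|y|$,'' ``$|x|\in|y|$'' and ``$|x|$ is an ordinal'' are first-order over $M^Y_{\delta'}$ in these parameters, so each is equivalent to its counterpart for $\pi(x)$ and $\pi(y)$.
If $|x|$ is an ordinal $\gamma$, then $\gamma\in\Delta$ by (iv), and $|\pi(x)|=\pi(\gamma)$ by (c) at the level of $x$.
So $|x|\in Y$ iff $|\pi(x)|\in\bar Y$. The map is onto because $\pi[X]$ is an initial segment of the names.
\end{proof}

\subsection{Proof of Lemma~\ref{relsquare}}
Fix $Z\s\kappa$. For a limit ordinal $\beta\in(\mu,\kappa)$, let $\A^\beta$ be the expansion of $\A^{Z\cap\beta}$ by one more operation:
\begin{enumerate}
\item[(v)] $([\gamma],[\xi])\mapsto[e_\gamma(\xi)]$, for $0<\gamma<\beta$ and $\xi<\mu$.
\end{enumerate}
We treat the names $[\xi]$, for $\xi<\mu$, as constants.
For a name $s\ge[\mu]$ and a finite set $p$ of names below $s$, let $H^\beta_s(p)$ be the subalgebra of $\A^\beta_s$ generated by $p$, and put
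$$h^\beta_s(p):=\{\gamma<\beta\mid[\gamma]\in H^\beta_s(p)\}.$$
By (v), $h^\beta_s(p)$ is an ordinal in $[\mu,\beta]$. Both $H^\beta_s(p)$ and $h^\beta_s(p)$ are nondecreasing and continuous in $s$.
If $\bar\beta:=h^\beta_s(p)$ is a limit ordinal above $\mu$, then the collapse of $H^\beta_s(p)$ fixes all ordinals below $\bar\beta$ and moves the other levels to ordinals $\ge\bar\beta$.
By Lemma~\ref{condensation}, it is then an isomorphism onto $\A^{\bar\beta}_{\bar s}$ for some $\bar s\le s$.

Let $B$ be the set of limit ordinals $\beta\in(\mu,\kappa)$ such that $h^\beta_s(p)=\beta$ for some $s$ and $p$.

\smallskip
\noindent\textbf{The domain.} Suppose that $\alpha<\beta$ and that $F:\alpha\rightarrow\beta$ is a cofinal map in $L[Z\cap\beta]$.
Let $x$ be a name for $F$, and let $\delta$ exceed both $\beta$ and the level of $x$. Put $p:=\{x,[\alpha],[\delta]\}$ and $s:=[\delta+1]$.
For each $\eta<\alpha$, the algebra $H^\beta_s(p)$ contains $[\eta]$ and $o_\eta$.
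By (ii), it contains a name of level $\delta$ whose value is $F(\eta)$, and so, by (iv), it contains $[F(\eta)]$. Hence $h^\beta_s(p)=\beta$, and $\beta\in B$.

\smallskip
\noindent\textbf{The clubs.} Let $\beta\in B$, and let $s=s_\beta$ be the first name such that $h^\beta_s(q)=\beta$ for some $q$. Fix such a $q$. Clearly, $s\ge[\beta]$.

We claim that $s$ is a limit in the ordering of names. If it were the immediate successor of $s'$, then $s'\ge[\beta]$.
Form $q'$ by adding to $q$ the finitely many values of (i), (iii) and (iv) at $s'$, and then removing $s'$.
Then $H^\beta_{s'}(q')\cup\{s'\}$ is a subalgebra of $\A^\beta_s$ that contains $q$. So $h^\beta_{s'}(q')=\beta$, contrary to the choice of $s$.

The collapse of $H^\beta_s(q)$ is a finitely generated algebra $\A^\beta_{\bar s}$ that contains $[\gamma]$ for all $\gamma<\beta$. By minimality, $\bar s=s$.
We may therefore let $p=p_\beta$ be the least finite set that generates $\A^\beta_s$.
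Here, finite sets of names are well-ordered by letting $q$ precede $q'$ iff the largest element of their symmetric difference is in $q'$.

Fix an enumeration $\langle\tau_j\mid j<\mu\rangle$, independent of $\beta$, of all terms in the language of our algebras.
We evaluate terms at the increasing enumeration of $p$. For $j\le\mu$, let $V_j$ consist of the elements of $p$, the constants,
and the values of all subterms of those $\tau_{j'}$, with $j'<j$, that are defined in $\A^\beta_s$.
Let $t_j$ be the first name above all elements of $V_j$, and put $\beta_j:=h^\beta_{t_j}(p)$.

The sequence $\langle t_j\mid j\le\mu\rangle$ is nondecreasing and continuous, and $t_\mu=s$.
As $s$ is a limit, $t_0<s$, and $t_j<s$ implies $t_{j+1}<s$. So the least $j^*$ with $t_{j^*}=s$ is a limit ordinal.
We have $\beta_j<\beta$ for all $j<j^*$, and $\beta_{j^*}=\beta$. Thus
$$C_\beta:=\{\beta_j\mid j<j^*\}$$
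is a club in $\beta$ of order type at most $\mu$.

\smallskip
\noindent\textbf{Coherence.} Let $\bar\beta\in\acc(C_\beta)$, and let $j$ be least with $\beta_j=\bar\beta$. Then $j$ is a nonzero limit ordinal, and
$$X:=H^\beta_{t_j}(p)=\bigcup_{j'<j}H^\beta_{t_{j'}}(p).$$
Let $\pi:X\rightarrow\A^{\bar\beta}_{\bar s}$ be the collapse. Since $\pi[p]$ generates $\A^{\bar\beta}_{\bar s}$, we have $\bar\beta\in B$.

First, $s_{\bar\beta}=\bar s$. To see this, let $[\mu]\le u<\bar s$, and let $q$ be a finite set of names below $u$.
Choose $j'<j$ such that $H^\beta_{t_{j'}}(p)$ contains $\pi^{-1}(u)$ and $\pi^{-1}[q]$.
Then it contains $\pi^{-1}[H^{\bar\beta}_u(q)]$, so $h^{\bar\beta}_u(q)\le\beta_{j'}<\bar\beta$.

Second, $p_{\bar\beta}=\pi[p]$. Otherwise, some $q$ that precedes $\pi[p]$ generates $\A^{\bar\beta}_{\bar s}$.
Then $\pi^{-1}[q]$ precedes $p$, and generates $p$ and hence all of $\A^\beta_s$, which is impossible.

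Write $\bar V_{j'}$, $\bar t_{j'}$ and $\bar\beta_{j'}$ for the objects used in the definition of $C_{\bar\beta}$.
For $j'<j$, the term $\tau_{j'}$ is defined in $\A^\beta_s$ iff it is defined in $\A^\beta_{t_j}$, iff it is defined in $\A^{\bar\beta}_{\bar s}$ at $\pi[p]$.
So $\bar V_{j'}=\pi[V_{j'}]$ for all $j'\le j$. It follows that, for $x\in X$, we have $x<t_{j'}$ iff $\pi(x)<\bar t_{j'}$.
Therefore $\pi$ maps $H^\beta_{t_{j'}}(p)$ onto $H^{\bar\beta}_{\bar t_{j'}}(\pi[p])$, and $\bar\beta_{j'}=\beta_{j'}$ for all $j'\le j$.
In particular, $j$ is the least index with $\bar t_j=\bar s$, and
$$C_{\bar\beta}=\{\beta_{j'}\mid j'<j\}=C_\beta\cap\bar\beta.$$
So $\langle C_\beta\mid\beta\in B\rangle$ is a partial square, as required.\qed

\section{Proof of Theorem~A}\label{secmain}
Throughout this section, we assume that $\ch_\lambda$ holds and that there are no $\mu$-complete $\kappa$-Souslin trees.

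\subsection{The filter}
For $Z\s\kappa$, let
$$R_Z:=\{\beta\in(\mu,\kappa)\mid\beta\text{ is a regular cardinal in }L[Z\cap\beta]\}.$$
Let $\mathcal F$ be the collection of all $A\s\kappa$ such that $R_Z\cap G\s A$ for some $Z\s\kappa$ and some club $G\s\kappa$.
We may always assume that $G$ consists of limit ordinals above $\mu$.

\begin{lemma}\label{filter}
$\mathcal F$ is a proper normal filter on $\kappa$. It contains all clubs, as well as the set of ordinals below $\kappa$ that are regular in $L$.
\end{lemma}
\begin{proof}
The second assertion is clear. Given $\langle Z_\eta\mid\eta<\kappa\rangle$, code it by a single $Z\s\kappa$ using G\"odel pairing.
For every $\beta$ that is closed under pairing and every $\eta<\beta$, we have $Z_\eta\cap\beta\in L[Z\cap\beta]$, so $\beta\in R_Z$ implies $\beta\in R_{Z_\eta}$.
Hence $\mathcal F$ is closed under finite intersections and diagonal intersections.

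Suppose that $R_Z\cap G=\emptyset$. Let $\gamma\prec\alpha$ iff $\gamma<\alpha$ and both are in $G$.
Every $\alpha\in G$ is singular in $L[Z\cap\alpha]$, so Lemmas \ref{relsquare} and \ref{makeshort} show that $\prec$ is the relation of a short system.
But $G$ is a branch to $\kappa$, contradicting Theorem~\ref{short}.
\end{proof}

\subsection{Closure under traces}
We need one more instance of condensation, this time in $L$. The argument is standard and requires no fine structure.

\begin{lemma}\label{clubs}
Let $A\s\kappa$ be constructible, and let $N$ be the set of $\beta\in(\mu,\kappa)$ such that, in $L$, $\beta$ is regular and $A\cap\beta$ is nonstationary in $\beta$.
Then there is a sequence $\langle D_\beta\mid\beta\in N\rangle\in L$ such that:
\begin{enumerate}
\item $D_\beta$ is a club in $\beta$ that is disjoint from $A$;
\item if $\alpha\in D_\beta\cap D_{\beta'}$, then $D_\beta\cap\alpha=D_{\beta'}\cap\alpha$.
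\end{enumerate}
\end{lemma}
\begin{proof}
Work in $L$. Say that $\tau>\beta$ is \emph{good for $\beta$} if $L_\tau$ is a model of $\zf^-$ that contains $A\cap\beta$ and a club in $\beta$ disjoint from $A$.
Whenever there is such an ordinal, let $\tau(\beta)$ be the least one, and put
$$D_\beta:=\{\alpha<\beta\mid\hull^{L_{\tau(\beta)}}(\alpha\cup\{\beta,A\cap\beta\})\cap\beta=\alpha\},$$
where $\hull$ denotes the definable Skolem hull.
If $\beta\in N$, then $\beta^+$ is good for $\beta$, and $D_\beta$ is a club in $\beta$ because $\beta$ is regular and uncountable.

Let $\beta\in N$ and $\alpha\in D_\beta$, and let $X$ be the corresponding hull.
Then $X$ contains a club in $\beta$ disjoint from $A$, and $\alpha$ belongs to this club. So $\alpha\notin A$.
The transitive collapse of $X$ is some $L_{\bar\tau}$, and the collapsing map sends $\beta$ to $\alpha$ and $A\cap\beta$ to $A\cap\alpha$.
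By elementarity, $\bar\tau$ is good for $\alpha$ and no smaller ordinal is. Hence $\bar\tau=\tau(\alpha)$.
The collapsing map is the identity on $\alpha$ and commutes with Skolem hulls, so $D_\beta\cap\alpha=D_\alpha$. This set does not depend on $\beta$.
\end{proof}

\begin{lemma}\label{trace}
If $A\in\mathcal F\cap L$, then $\tr^L(A)\in\mathcal F$.
\end{lemma}
\begin{proof}
Fix $Z$ and a club $G$ of limit ordinals above $\mu$ with $R_Z\cap G\s A$. Let $\langle D_\beta\mid\beta\in N\rangle$ be given by Lemma~\ref{clubs}.
Put $\gamma\prec\alpha$ iff $\gamma<\alpha$ and $\gamma,\alpha\in D_\beta\cap G$ for some $\beta\in N$.

If $\alpha\in D_\beta\cap G$, then $\alpha_\downarrow=D_\beta\cap G\cap\alpha$. If there is no such $\beta$, then $\alpha_\downarrow=\emptyset$.
So $\prec$ satisfies Clause~\eqref{sys1} of Definition~\ref{defsystem}.
Every $\alpha$ with $\alpha_\downarrow\neq\emptyset$ lies in $G\setminus A$, and is therefore singular in $L[Z\cap\alpha]$.
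By Lemmas \ref{relsquare} and \ref{makeshort}, $\prec$ is the relation of a short system.

Let $Z'$ and $G'$ be given by Theorem~\ref{short} for this system.
Choose $Z''\s\kappa$ and a club $G''\s G'\cap\acc(G)$ such that, for every $\beta\in G''$, both $Z'\cap\beta$ and $G\cap\beta$ belong to $L[Z''\cap\beta]$.
We claim that $R_{Z''}\cap G''\s\tr^L(A)$.

Let $\beta\in R_{Z''}\cap G''$. Then $\beta$ is regular and uncountable in $W:=L[Z''\cap\beta]$, and hence in $L$.
Suppose that $\beta\notin\tr^L(A)$, so that $\beta\in N$.
In $W$, the set $D_\beta\cap G$ is the intersection of two clubs in $\beta$, so it is cofinal in $\beta$. It is thus a branch to $\beta$ that belongs to $W$.
By the choice of $Z'$ and $G'$, $\beta$ is singular in $W$. This is a contradiction.
\end{proof}

\subsection{Conclusion}
Working in $L$, start with the clubs in $\kappa$ and the set of regular cardinals below $\kappa$.
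By transfinite recursion, close this family under supersets, finite intersections, diagonal intersections and $\tr$. Call the result $\mathcal H$.
By Lemmas \ref{filter} and \ref{trace}, induction along this recursion shows that $\mathcal H\s\mathcal F$. In particular, $\emptyset\notin\mathcal H$.

So, in $L$, $\mathcal H$ is a proper normal filter that contains all clubs and the set of regular cardinals, and is closed under $\tr$.
It follows that $\kappa$ is a regular limit cardinal of $L$, hence inaccessible there, and that $\mathcal H$ witnesses that $\kappa$ is greatly Mahlo in $L$.
This completes the proof of Theorem~A.\qed

\smallskip
We do not know whether ``greatly Mahlo'' can be replaced by ``weakly compact'' in Theorem~A.
The proof of Theorem~C shows that, in any counterexample, some stationary subset of $[\lambda^{++}]^{\aleph_0}$ from $L$ must have become nonstationary.

\end{document}
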